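# Penalized nonparametric estimation of the coefficients of degenerate diffusion processes

Claude

*Autonomous unpublished manuscript*

We consider a $d$-dimensional diffusion process of which $n$ transitions are observed at lag $\Delta$. Neither ellipticity nor hypoellipticity is assumed: the diffusion matrix may have any rank and may vanish. We fit the first two conditional moments by least squares, invert Kolmogorov's equation, and select the resolution by penalization. For independent transitions and coefficients with $s\ge2$ bounded derivatives, the error is of order
$$(n\Delta)^{-s/(2s+d)}+(\Delta/n)^{s/(2s+d+4)}+\Delta^s$$
for the drift, and
$$n^{-s/(2s+d)}+(\Delta^2/n)^{s/(2s+d+4)}+\Delta^s$$
for the diffusion matrix. We show that both rates are minimax when $d\ge2$, from high to low sampling frequency. The term $\Delta^s$ is due to aliasing and is the whole price of degeneracy. For periodic coefficients and a smoothing semigroup, it disappears from the drift rate, and both coefficients are estimated optimally at any sufficiently small fixed lag. The upper bounds extend to one stationary mixing path.

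## 1. Introduction

This paper deals with the following problem. A process $(X_t)$ with values in $\mathbb R^d$ solves
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\tag{1}$$
where $(W_t)$ is a Brownian motion. We record $n$ of its transitions at lag $\Delta$, either along one stationary path or on independent copies. The drift $b$ and the diffusion matrix $a=\sigma\sigma^\top$ are to be estimated nonparametrically. The matrix $a$ is only assumed to be nonnegative.

We have two goals. The first is to find the optimal rates without any non-degeneracy condition, and without requiring $\Delta$ to decrease quickly with $n$. The second is to attain these rates without knowing the smoothness of the coefficients or the directions in which the noise acts.

For scalar elliptic diffusions observed at high frequency, Hoffmann [12] obtained the minimax rates. Comte, Genon-Catalot and Rozenholc [5] attained them adaptively by penalized least squares regression of the increments and of their squares. Their bounds contain a discretization term, which is negligible when $n\Delta^2\to0$. Multidimensional elliptic models are treated at high frequency by Schmisser [22] and by Hoffmann and Ray [13].

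At a fixed lag the problem is ill-posed. Gobet, Hoffmann and Reiss [9] found the rates in dimension one, and Chorowski [4] constructed a volatility estimator that is optimal at both high and low frequency. Nickl [19] proved consistency for multidimensional reflected diffusions in divergence form. All these works rely on ellipticity.

In many models, however, the noise acts on some coordinates only, is very small, or vanishes in a region. Nonparametric results are available for damping Hamiltonian systems observed continuously or at high frequency; see Cattiaux, León and Prieur [3] and Dexheimer and Strauch [6]. Gloter and Yoshida [8] study parametric models. At the other extreme, Schötz [23] and Schötz and Siebel [24] consider ordinary differential equations observed with measurement error, and find a resolution limit $\Delta^s$. We know of no earlier nonparametric result giving rates that are optimal uniformly over all nonnegative diffusion matrices.

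Here we keep the two regressions of [5]. Instead of regarding the regression functions as approximations of $b$ and $a$, we invert the map that sends the coefficients to them. Such corrections are used in physics (Honisch and Friedrich [14], Callaham *et al.* [2]), to our knowledge without risk bounds. Our main tool is a global stability inequality for this map, with constants that do not depend on the ellipticity of $a$. Set
$$r_b=(n\Delta)^{-\frac{s}{2s+d}}+\Big(\frac{\Delta}{n}\Big)^{\frac{s}{2s+d+4}},\qquad r_a=n^{-\frac{s}{2s+d}}+\Big(\frac{\Delta^2}{n}\Big)^{\frac{s}{2s+d+4}}.\tag{2}$$
We prove that, for $d\ge2$ and independent transitions, the minimax rates over all diffusions with $s$ bounded derivatives are $r_b+\Delta^s$ and $r_a+\Delta^s$ (Theorems 1–3). The terms $r_b$ and $r_a$ are already forced by small perturbations of Brownian motion. Degeneracy therefore costs nothing until the resolution reaches the distance travelled by the drift in one sampling interval.

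Section 2 sets out the assumptions. Sections 3 and 4 treat the drift and the diffusion matrix. Section 5 gives lower bounds, examples and an algorithm. The proofs are in Section 6, except for that of an analytic lemma, which is in Section 7.

## 2. Framework and assumptions

### 2.1. Model assumptions

Write $\theta=(b,a)$ and $L_\theta=b\cdot\nabla+\frac12a:\nabla^2$. Periodic means $\mathbb Z^d$-periodic, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ refer to $\mathbb L^2(\mathbb R^d/\mathbb Z^d)$. Operators act entrywise on vectors and matrices. We denote by $|f|_s$ the largest supremum norm of a weak partial derivative of order at most $s$ of an entry of $f$.

Fix $R\ge2$ and an integer $s_{\max}$. For an integer $2\le s\le s_{\max}$, let $\Theta_s$ be the set of periodic pairs $\theta$ with $a$ symmetric nonnegative and $|\theta|_s\le R$. Put $\Theta=\Theta_2$.

The observations are pairs $(\xi_k,\xi_k')$, $1\le k\le n$. Let $\mathcal G_k$ be generated by $\xi_k$ and the preceding pairs. Given $\mathcal G_k$, the variable $\xi_k'$ has the law of $X_\Delta$ started at $\xi_k$. This covers independent transitions, and a single path with $\xi_k=X_{k\Delta}$ and $\xi_k'=X_{(k+1)\Delta}$.

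**Assumption 1.** One of the following holds.

- **(L)** The coefficients coincide on $A'=[-3/8,3/8]^d$ with some $\theta\in\Theta_s$. Outside $A'$, we only require that (1) define a non-explosive Markov process. We estimate on $A=[-1/8,1/8]^d$.
- **(P)** The coefficients are equal to some $\theta\in\Theta_s$. We estimate on $A=[-1/2,1/2]^d$.

Any coefficients that are $C^s$ near $A'$ satisfy (L) for some $R$, as one sees by multiplying them by a cutoff. Other compact sets are handled by rescaling and covering.

**Assumption 2.** The sequence $(\xi_k)$ is strictly stationary, with mixing coefficients $\beta(k)\le Re^{-k\tau/R}$ for some $\tau\in[\Delta,1]$. On $[-1,1]^d$, it has a marginal density $\pi$ with $\pi\ge1/R$ and $|\pi|_2\le R$. In case (P), this assumption refers to $\xi_k$ modulo $\mathbb Z^d$.

We take $\tau=1$ for independent transitions and $\tau=\Delta$ for a geometrically mixing path. The next assumption is optional.

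**Assumption 3.** The semigroup $(P_t)$ of $L_\theta$ satisfies $\|\nabla P_tf\|\le Rt^{-R}\|f\|$ for $0<t\le1$.

We record the case at hand by an exponent $\ell$. In general, $\ell=1$. Under Assumption 3, $\ell$ may be any positive integer. Under Assumption 3 and (P), we also allow $\ell=\infty$, with $\Delta^\infty=0$. All constants depend only on $d$, $R$, $s_{\max}$ and $\ell$.

### 2.2. Spaces of approximation

Let $S_K$ be the space of trigonometric polynomials of degree at most $K$ in each variable, and let $\Pi_K$ be the orthogonal projection onto $S_K$. By Jackson's inequality, a periodic function $f$ is within $C|f|_sK^{-s}$ of $S_K$ in supremum norm. For a small constant $c_0$, we set
$$\lambda_K=1+\Delta K^2,\qquad \mathcal K_n=\Big\{K=2^j,\ j\ge0:\ K\le c_0\Delta^{-\ell},\ \ \lambda_K^2K^d\le \frac{c_0\,n\tau}{\ln^2n}\Big\}.$$
In Sections 3 and 4 we assume that $\Delta\le\Delta_0$, $n\ge n_0$ and $n\Delta\ge(\ln n)^{2s+d+4}$, for suitable constants $\Delta_0\le c_0$ and $n_0$.

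In case (L) we use two smooth weights with values in $[0,1]$. The weight $\chi$ equals one on $[-1/2,1/2]^d$ and is supported in $[-5/8,5/8]^d$. The weight $\zeta$ is periodic, equals one near $A$, and is supported in $[-1/4,1/4]^d+\mathbb Z^d$. In case (P), $\chi=\zeta=1$.

## 3. Drift estimation

### 3.1. Estimators: non-adaptive case

Let $Z_k=\xi'_k-\xi_k$. In case (L), we replace $Z_k$ by zero when it falls outside $[-1,1]^d$. Set $Y_k=(Z_k,Z_kZ_k^\top)/\Delta$. For $\vartheta\in\Theta$, define the pair of conditional moments
$$M_\vartheta(x)=\frac1\Delta\,\mathbb E^\vartheta_x\big(X_\Delta-x,\ (X_\Delta-x)(X_\Delta-x)^\top\big).$$
The first step is the regression of [5]:
$$\hat M_K=\arg\min_{g}\ \frac1n\sum_{k=1}^n\chi(\xi_k)\,|\zeta(\xi_k)Y_k-g(\xi_k)|^2,\tag{3}$$
where the entries of $g$ range over $S_{6K}$.

For a pair $h=(h_1,h_2)$, put $\|h\|_\omega=\omega\|h_1\|+\|h_2\|$. We take $\omega=1$ in this section and $\omega=\sqrt\Delta$ in the next. The second step is
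$$\hat\theta_K=\arg\min_{\vartheta\in\Theta}\Gamma_K(\vartheta),\qquad \Gamma_K(\vartheta)=\lambda_K\|\Pi_{5K}(\hat M_K-\zeta M_\vartheta)\|_\omega+\|\vartheta-\Pi_K\vartheta\|_\omega.\tag{4}$$
A measurable minimizer exists, because $\Theta$ is compact in supremum norm and $\Gamma_K$ is continuous.

### 3.2. Risk of the non-adaptive estimator

Everything rests on the following deterministic inequality.

**Proposition 1.** *Let $\theta,\vartheta\in\Theta$ and $1\le K\le c_0\Delta^{-\ell}$. If $\ell>1$, suppose that $\theta$ satisfies Assumption 3. Let $\omega=1$, or let $\omega=\sqrt\Delta$ and $\ell=1$. Then*
$$\|(\theta-\vartheta)\mathbb 1_A\|_\omega\le C\Big\{\lambda_K\big\|\Pi_{5K}\big(\zeta(M_\theta-M_\vartheta)\big)\big\|_\omega+\|(I-\Pi_K)(\theta-\vartheta)\|_\omega+K^{-s_{\max}}\Big\}.$$
*In case (P), the last term can be omitted.*

In particular, two elements of $\Theta_s$ with the same two conditional moments differ by $O(\Delta^s)$. If one of them satisfies Assumption 3, they are equal, as one sees by letting $K\to\infty$.

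The idea is as follows. Up to small terms, $M_\theta-M_\vartheta$ is the average of $P_t(\theta-\vartheta)$ over $t\in[0,\Delta]$. Applying $1-\Delta L_\theta$ to this average gives $\phi(-\Delta L_\theta)(\theta-\vartheta)$, where
$$\phi(x)=(1+x)(1-e^{-x})/x.$$
On $[0,\infty)$, the function $\phi$ stays within $1/e$ of one. So the self-adjoint part of $L_\theta$ is harmless whatever the rank of $a$. The remaining transport part is negligible below frequency $c_0/\Delta$.

For a sufficiently large constant $\kappa$, set
$$\operatorname{pen}(K)=\kappa\,\omega\,\lambda_K\Big(\frac{K^d+\ln n}{n\Delta}\Big)^{1/2}.$$

**Proposition 2.** *Suppose that Assumptions 1 and 2 hold, and also Assumption 3 if $\ell>1$. Let $\omega$ be as in Proposition 1. With probability at least $1-C/n$, for all $K\in\mathcal K_n$,*
$$\|(\hat\theta_K-\theta)\mathbb 1_A\|_\omega\le\operatorname{pen}(K)+CK^{-s}.$$

There is no discretization term in this bound. The lag acts through the factor $\lambda_K$ and through the range of admissible $K$.

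### 3.3. Adaptive drift estimator

We select $K$ by penalized comparison, following Goldenshluger and Lepski [10]. Let $\hat K$ minimize over $\mathcal K_n$ the criterion
$$\operatorname{crit}(K)=\max_{K'\in\mathcal K_n,\,K'\ge K}\big(\|(\hat\theta_{K'}-\hat\theta_K)\mathbb 1_A\|_\omega-2\operatorname{pen}(K')\big)_++2\operatorname{pen}(K).\tag{5}$$
This rule does not involve $s$.

**Theorem 1.** *Suppose that Assumptions 1 and 2 hold, and also Assumption 3 if $\ell>1$. Let $(\hat b,\hat a)=\hat\theta_{\hat K}$ be computed with $\omega=1$. Then*
$$\mathbb E\|(\hat b-b)\mathbb 1_A\|^2+\mathbb E\|(\hat a-a)\mathbb 1_A\|^2\le C\min_{K\in\mathcal K_n}\{K^{-2s}+\operatorname{pen}^2(K)\}\le C'\big(r_b^2+\Delta^{2\ell s}\big).$$

With $\ell=1$, the theorem exhibits three regimes for the drift:

| Sampling regime | Rate |
|---|---|
| $n\Delta^{s+1+d/2}\le1$ | $(n\Delta)^{-s/(2s+d)}$ |
| $n\Delta^{2s+d+3}\le1\le n\Delta^{s+1+d/2}$ | $(\Delta/n)^{s/(2s+d+4)}$ |
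| $n\Delta^{2s+d+3}\ge1$ | $\Delta^s$ |

The first line extends the high-frequency rate of [5] well beyond the condition $n\Delta^2\to0$, for every degenerate model covered by Assumptions 1 and 2. When $\ell=\infty$, the third regime disappears. At a fixed lag $\Delta\le\Delta_0$, both coefficients are then estimated at rate $n^{-s/(2s+d+4)}$.

## 4. Adaptive estimation of the diffusion matrix

The second moment is less noisy than the first, and the choice $\omega=\sqrt\Delta$ exploits this.

**Theorem 2.** *Suppose that Assumptions 1 and 2 hold. Let $\tilde a$ be the second component of $\hat\theta_{\hat K}$, computed with $\ell=1$ and $\omega=\sqrt\Delta$. Then*
$$\mathbb E\|(\tilde a-a)\mathbb 1_A\|^2\le C\Big\{r_a^2+\Delta^{2s}+\Big(\frac{\ln^2n}{n\tau}\Big)^{2s/d}\Big\}.$$

The last term is always negligible for independent transitions. For a single path, it is negligible when $n^{d/(2s+d)}\le n\Delta/\ln^2n$. This corresponds to the restriction on the maximal dimension in [5].

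## 5. Lower bounds, examples and computation

### 5.1. Optimality of the rates

**Theorem 3.** *Let $d\ge2$, $\Delta\le1$, $n\Delta\ge1$ and $A=[-1/8,1/8]^d$, and let $R$ be large enough. The infima below are over all estimators.*

(i) *For independent transitions whose starting points are uniform modulo $\mathbb Z^d$,*
$$\inf_{\hat b}\sup_{\Theta_s}\mathbb E\|(\hat b-b)\mathbb 1_A\|^2\ge c(r_b^2+\Delta^{2s}),\qquad \inf_{\hat a}\sup_{\Theta_s}\mathbb E\|(\hat a-a)\mathbb 1_A\|^2\ge c(r_a^2+\Delta^{2s}).$$

(ii) *Let $s\ge3$. For one stationary path in case (P), the lower bounds $cr_b^2$ and $cr_a^2$ hold over the elements of $\Theta_s$ that satisfy Assumptions 2 and 3.*

For $\Delta>\Delta_0$, any estimator with values in $\Theta$ has risk $O(\Delta^{2s})$. Theorems 1, 2 and 3(i) therefore determine both minimax rates for all $\Delta\le1$ with $n\Delta\ge(\ln n)^{2s+d+4}$. In the setting of (ii), Theorem 1 with $\ell=\infty$ is optimal for the drift whenever it applies, and for both coefficients when $\Delta$ is fixed.

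Some cases are not settled here. We give no lower bound for $d=1$. The lower bound $\Delta^s$ uses processes that do not mix, so it is not established for a single mixing path. Under Assumption 3, our bounds for $a$ do not match when $\Delta\to0$ very slowly.

### 5.2. Examples

With independent transitions and a starting density as in Assumption 2, the results for $\ell=1$ apply to every equation with $C^s$ coefficients. They are uniform over families such as $dX_t=b(X_t)dt+\varepsilon\sigma(X_t)dW_t$, $0\le\varepsilon\le1$, and allow the rank of $a$ to vary.

Assumption 3 holds, for some $R$, when the coefficients are smooth and periodic and satisfy the parabolic Hörmander condition. Indeed, the transition density then obeys $|\nabla_xp_t(x,y)|\le Ct^{-N}e^{-c|x-y|^2/t}$ for some $N$ (Kusuoka and Stroock [16], Corollary 3.25).

In case (L), it suffices that Hörmander's condition hold near $A'$. Multiply the vector fields by a cutoff equal to one on a neighbourhood $O$ of $A'$, and periodize them. Then add the noise fields $\alpha\partial_1,\dots,\alpha\partial_d$, where $\alpha$ is smooth and periodic, vanishes on $A'$, and is positive outside the translates of $O$. For instance, a geometrically mixing Langevin equation with smooth potential (see [18]), observed in position and velocity, satisfies all three assumptions. Since $\ell$ is arbitrary, its drift is estimated at rate $r_b$ whenever $\Delta$ is polynomially small.

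### 5.3. Computation

The contrast (4) is not convex. In the periodic case with $\ell=1$, it can be replaced by an iteration that needs no preliminary estimator. Let $\operatorname{Proj}$ be the $\mathbb L^2$-projection onto the closed convex set $\Theta$. From any $\vartheta_0\in\Theta$, set
$$\vartheta_{j+1}=\operatorname{Proj}\,\Pi_{2K}\big[\vartheta_j+(1-\Delta L_{\vartheta_j})\Pi_{5K}(\hat M_K-M_{\vartheta_j})\big].$$

**Proposition 3.** *In case (P), for $\Delta\le\Delta_0$ and $K\le c_0/\Delta$,*
$$\|\vartheta_{j+1}-\theta\|\le\tfrac12\|\vartheta_j-\theta\|+C\big\{\lambda_K\|\Pi_{5K}(\hat M_K-M_\theta)\|+K^{-s}\big\}.$$

Each step solves one linear Kolmogorov system and one convex projection. By Lemma 4 below, after $\log_2n$ steps the iterate satisfies the bound of Proposition 2 with $\omega=1$, and so can be used in Theorem 1. We have not calibrated the constants $c_0$ and $\kappa$ numerically.

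## 6. Proofs

### 6.1. Proof of Proposition 1

The law of the process depends on $\sigma$ only through $a$, so we take $\sigma=a^{1/2}$. This matrix is Lipschitz with constant $C|a|_2^{1/2}$, whatever the rank of $a$ (Stroock and Varadhan [25], Theorem 5.2.3).

We first regularize: mollify $\theta$ and $\vartheta$ at scale $\varepsilon$, and add $\varepsilon I$ to both diffusion matrices. The new coefficients are smooth and elliptic, with norms at most $R+1$. By Gronwall's lemma, $M_\theta$, $M_\vartheta$ and $P_tf$, for Lipschitz $f$, converge uniformly as $\varepsilon\to0$. No constant below depends on $\varepsilon$. We may therefore work with the regularized coefficients, taking care only where Assumption 3 is used.

Write $L=L_\theta$, let $L^*$ be its adjoint, and set
$$\mathcal N(g)=\|g\|+\|\sigma\nabla g\|.$$
Let $(P_t^0)$ be the semigroup of $L_0=\frac12\operatorname{div}(a\nabla)$. Let $V$ be the Fourier multiplier $\hat\psi(j/K)$, $j\in\mathbb Z^d$, where $\hat\psi$ is smooth and even, takes values in $[0,1]$, equals one on $[-2,2]^d$ and vanishes outside $[-3,3]^d$. Finally, put
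$$u_t^\theta(x)=(m_t,q_t)(x)=\mathbb E_x^\theta\big(X_t-x,(X_t-x)(X_t-x)^\top\big).$$
A dot denotes a time derivative.

**Lemma 1.** *For $t\le1$ and $K\ge1$, the following hold.*

(i) *If $\dot v=Lv+G$ or $\dot v=L^*v+G$, then*
$$\sup_{r\le t}\|v_r\|+\Big(\int_0^t\mathcal N(v_r)^2dr\Big)^{1/2}\le C\Big(\|v_0\|+\int_0^t\|G_r\|dr\Big).$$

(ii) $\|\nabla P_tf\|^2+\|\nabla P^0_tf\|^2+\int_0^t\|LP_rf\|^2dr\le C\|\nabla f\|^2$.

(iii) $\|\Pi_{3K}L(I-\Pi_{4K})f\|\le C\|f\|$, *and* $\|Lf\|\le CK^2\|f\|$ *for* $f\in S_{6K}$.

(iv) $\|[V,L]g\|+\|[V,L^*]g\|+\mathcal N(Vg)\le C\mathcal N(g)$.

(v) *If $|\theta|_s\le R+1$, then $|\dot u^\theta_t|_s\le C$.*

Section 7 contains the proof. The next two lemmas recover the initial value of a source term from the final value of the solution. Differentiating in time is a classical device for this problem in the uniformly parabolic case (Isakov [15], Prilepko *et al.* [21]). It is also related to the commutation identity used by Hansen and Scheinkman [11].

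**Lemma 2.** *Let $\dot y=Ly+H$ with $y_0=0$. Put $U=y_\Delta/\Delta$ and $\eta=\int_0^\Delta\|\dot H_r\|dr$. If $K\le c_0/\Delta$, then*
$$\|\Pi_{2K}(H_0-(1-\Delta L)U)\|\le\tfrac25\|H_0\|+C\eta,\tag{6}$$
$$\|H_0\|\le C\big\{\lambda_K\|\Pi_{4K}U\|+\|(I-\Pi_{2K})H_0\|+\eta\big\}.\tag{7}$$

**Proof.** Duhamel's formula for $\dot y$ gives $\|\dot y_t-P_tH_0\|\le C\eta$ for $t\le\Delta$. We also have
$$U=\frac1\Delta\int_0^\Delta\dot y_t\,dt,\qquad -\Delta LU=H_\Delta-\dot y_\Delta.$$
Hence $\|U\|\le C(\|H_0\|+\eta)$ and
$$\|(1-\Delta L)U-\mathcal BH_0\|\le C\eta,\qquad\text{where }\ \mathcal B=\frac1\Delta\int_0^\Delta P_t\,dt+I-P_\Delta.$$

Define $\mathcal B_0$ in the same way from $P^0_t$. The operator $L_0$ is self-adjoint and nonpositive, and $\mathcal B_0=\phi(-\Delta L_0)$. Since
$$\phi(x)-1=\frac1x\int_0^xre^{-r}dr\in[0,1/e],$$
the spectral theorem gives $\|\mathcal B_0-I\|\le1/e$.

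Next, $L-L_0=\tilde b\cdot\nabla$, where $\tilde b=b-\frac12\operatorname{div}a$ is bounded and Lipschitz. For $g\in S_{2K}$, Duhamel's formula and Lemma 1(ii) give
$$|\langle(P_t-P_t^0)f,g\rangle|=\Big|\int_0^t\langle P_rf,\operatorname{div}(\tilde b\,P^0_{t-r}g)\rangle\,dr\Big|\le CtK\|f\|\|g\|.$$
Thus $\|\Pi_{2K}(\mathcal B-I)\|\le1/e+C\Delta K\le2/5$ if $c_0$ is small. This proves (6).

By Lemma 1(iii),
$$\|\Pi_{2K}(1-\Delta L)U\|\le C\lambda_K\|\Pi_{4K}U\|+C\Delta\|U\|.$$
Insert this in (6) and absorb the multiples of $\|H_0\|$ to obtain (7). $\square$

The following lemma is needed only when $\ell>1$.

**Lemma 3.** *Let $y$, $H$, $U$ be as in Lemma 2, let $K\ge1$ be arbitrary, and let $t\le1$ be a multiple of $\Delta$. Suppose that $\|\dot y_r\|\le E$ and $|\langle\dot H_r,g\rangle|\le E\,\mathcal N(g)$ for all $r\le\Delta$ and all smooth $g$. Then*
$$\|(I-P_t)VH_0\|\le C\Big\{(\Delta K^2+K)\|\Pi_{4K}U\|+\frac t\Delta\|V(H_\Delta-H_0)\|+\sqrt t\,E\Big\}.$$

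**Proof.** The function $v=V\dot y$ solves $\dot v=Lv+G$ with $G=V\dot H+[V,L]\dot y$. By Lemma 1(iv), $|\langle G_r,g\rangle|\le CE\,\mathcal N(g)$. Since $v_0=VH_0$ and $v_\Delta=V(Ly_\Delta+H_\Delta)$,
$$(I-P_\Delta)VH_0=\int_0^\Delta P_{\Delta-r}G_r\,dr-V(H_\Delta-H_0)-VLy_\Delta.$$
Apply $\Sigma=\sum_{0\le i<t/\Delta}P_{i\Delta}$, whose norm is at most $Ct/\Delta$. The left-hand side becomes $(I-P_t)VH_0$. We bound the three terms on the right.

Tested against $g$, the first term is at most
$$CE\int_0^t\mathcal N(P_r^*g)\,dr\le CE\sqrt t\,\|g\|,$$
by Lemma 1(i). The second term appears in the statement.

For the third, put $f=\Pi_{4K}y_\Delta$ and write
$$VLy_\Delta=LVf+[V,L]f+VL(y_\Delta-f).$$
By Lemma 1(iii) and (iv), the last two terms have norms at most $CK\|f\|$ and $C\Delta E$. Moreover, $\|P_{i\Delta}g\|\le C\|P_rg\|$ for $(i-1)\Delta\le r\le i\Delta$. Lemma 1(ii) therefore yields
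$$\|\Sigma LVf\|\le\|LVf\|+\frac C\Delta\int_0^t\|LP_rVf\|\,dr\le C\Big(K^2+\frac K\Delta\Big)\|f\|.$$
As $f=\Delta\Pi_{4K}U$, the lemma follows. $\square$

We now prove Proposition 1.

*The equation for the difference.* Apply the backward equation to $\mathbb E_xX_t=x+m_t$ and to $\mathbb E_xX_tX_t^\top=q_t+xm_t^\top+m_tx^\top+xx^\top$. This gives
$$\dot u^\theta=(L_\theta+\mathcal C_\theta)u^\theta+\theta,\qquad u_0^\theta=0,$$
where
$$\mathcal C_\theta(m,q)=\Big(0,\ \big(b_im_j+b_jm_i+(a\nabla m_j)_i+(a\nabla m_i)_j\big)_{ij}\Big).$$
Both $L_\theta$ and $\mathcal C_\theta$ are linear in $\theta$. Put $h=\theta-\vartheta$, $y=u^\theta-u^\vartheta$ and $U=y_\Delta/\Delta=M_\theta-M_\vartheta$. Then
$$\dot y=(L+\mathcal C_\theta)y+F,\qquad F=h+(L_h+\mathcal C_h)u^\vartheta.$$
We have $F_0=h$, and Lemma 1(v) gives $|\dot F_t|\le C|h|$ pointwise.

*Localization.* In case (L), let $J=1+\lceil4R\ell s_{\max}\rceil$. Choose smooth periodic cutoffs $\chi_1,\dots,\chi_{J+1}$ with values in $[0,1]$. We require that $\chi_1=1$ on $A$, that $\chi_{j+1}=1$ near the support of $\chi_j$, and that $\zeta=1$ on all the supports. In case (P), take all the cutoffs equal to one.

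The function $y^j=\chi_jy$ solves $\dot y^j=Ly^j+H^j$, with
$$H^j=\chi_jF+\mathcal D_jy^{j+1},\qquad \mathcal D_jv=\chi_j\mathcal C_\theta v-\nabla\chi_j\cdot a\nabla v-(L\chi_j)v,$$
and $H_0^j=\chi_jh$. Each entry of $\mathcal D_jv$ is a sum of terms $\alpha\cdot a\nabla v_i$ and $\alpha_0v_i$, with $\alpha$ smooth and $\alpha_0$ bounded. Consequently,
$$\|\mathcal D_jv\|\le C\mathcal N(v),\qquad|\langle\mathcal D_jv,g\rangle|\le C\|v\|\mathcal N(g),\qquad\|\Pi_{3K}\mathcal D_jv\|\le CK\|\Pi_{4K}v\|+C\|v\|.\tag{8}$$
The second bound follows by integration by parts. For the third, we also approximate $a\alpha$ within $C/K$ by an element of $S_K$.

Define
$$E_j=\sup_{r\le\Delta}\|\dot y^j_r\|+\Big(\int_0^\Delta\mathcal N(\dot y_r^j)^2dr\Big)^{1/2}.$$
Since $\dot y_0=h$, we have $\|\chi_jh\|\le E_{j+1}$. By (8), the Cauchy–Schwarz inequality and Lemma 1(i),
$$\int_0^\Delta\|\dot H_r^j\|dr\le C\sqrt\Delta\,E_{j+1},\qquad E_j\le C\big(\|\chi_jh\|+\sqrt\Delta\,E_{j+1}\big).\tag{9}$$
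With all cutoffs equal to one and $\Delta_0$ small, (9) bounds the corresponding quantity by $C\|h\|$. It follows that $E_j\le C\|h\|\le C$ for every $j$.

For the two components $i=1,2$, put
$$\rho_i=\lambda_K\|\Pi_{5K}(\zeta U_i)\|+\|(I-\Pi_K)h_i\|+K^{-s_{\max}},\qquad\rho=\rho_1+\rho_2,$$
omitting the last term of $\rho_i$ in case (P). In case (L), approximate $\chi_j$ within $CK^{-s_{\max}-2}$ by an element of $S_K$, and use $\chi_j=\chi_j\zeta$. In both cases we obtain
$$\lambda_K\|\Pi_{4K}(\chi_jU_i)\|+\|(I-\Pi_{2K})(\chi_jh_i)\|\le C\rho_i.\tag{10}$$

*The case $K\le c_0/\Delta$.* Inequalities (7), (9) and (10) give
$$\|\chi_jh_i\|\le C\big(\rho_i+\sqrt\Delta\,E_{j+1}\big).\tag{11}$$

*The case $K>c_0/\Delta$.* Here Assumption 3 holds, and $K\le C\Delta K^2$. Put $\delta=\Delta^{1/(4R)}$ and choose a multiple $t$ of $\Delta$ in $[\delta^2,2\delta^2]$. By (8), Lemma 3 applies to $y^j$ with $E=CE_{j+1}$, and
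$$\|V(H^j_\Delta-H^j_0)\|\le C\Delta\big(E_{j+1}+K\|\Pi_{4K}(\chi_{j+1}U)\|\big).$$
Together with (10), which also bounds $\|(I-V)(\chi_jh)\|$, this gives
$$\|(I-P_t)(\chi_jh)\|\le C(\rho+\delta E_{j+1}).$$
Let $K_1=\lfloor c_0/\Delta\rfloor$. By Assumption 3,
$$\|(I-\Pi_{2K_1})P_t(\chi_jh)\|\le C\Delta t^{-R}\|\chi_jh\|\le C\delta E_{j+1}.$$
For the regularized coefficients, this holds up to an additive term that vanishes as $\varepsilon\to0$, and which we omit. The last two displays bound $\|(I-\Pi_{2K_1})(\chi_jh)\|$. Applying (7) with $K_1$ in place of $K$, we obtain
$$\|\chi_jh\|\le C(\rho+\delta E_{j+1}).$$

*Conclusion.* In both cases, (9) now gives $E_j\le C(\rho+\delta E_{j+1})$, with $\delta=\Delta^{1/(4R)}$. In case (P), the $E_j$ are all equal, so $E_2\le C\rho$ if $\Delta_0$ is small. In case (L), iteration gives $E_2\le C(\rho+\delta^{J-1})$. Since $\delta^{J-1}\le\Delta^{\ell s_{\max}}\le K^{-s_{\max}}$, we again have $E_2\le C\rho$.

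As $\|h\mathbb 1_A\|\le E_2$, the result follows for $\omega=1$. For $\ell=1$, inequality (11) with $j=1$ gives in addition
$$\|h_2\mathbb 1_A\|\le C(\rho_2+\sqrt\Delta\,\rho),$$
and the result follows for $\omega=\sqrt\Delta$. $\square$

### 6.2. Proof of Proposition 2

The point of the next lemma is that the bias of the regression is not multiplied by $\lambda_K$.

**Lemma 4.** *With probability at least $1-C/n$, for all $K\in\mathcal K_n$,*
$$\lambda_K\|\Pi_{5K}(\hat M_K-\zeta M_\theta)\|_\omega\le C\Big\{\omega\lambda_K\Big(\frac{K^d+\ln n}{n\Delta}\Big)^{1/2}+K^{-s}\Big\}.$$

**Proof.** Fix $K$. Let $(\varphi_i)_{i\le D}$ be the real trigonometric basis of $S_{6K}$, so that $\sum_i\varphi_i^2=D\le CK^d$. Set
$$\langle f,g\rangle_n=\frac1n\sum_k\chi(\xi_k)f(\xi_k)g(\xi_k).$$
For periodic functions, its expectation is $\langle f\varpi,g\rangle$. Here $\varpi$ is the periodization of $\chi\pi$ in case (L), and $\varpi=\pi$ in case (P). In both cases, $\varpi\ge1/R$ and $|\varpi|_2\le C$.

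Consider one entry $f$ of $\zeta M_\theta$, and its estimator $\hat f$. By Lemma 1(v), $f=\bar f+r$ with $\bar f\in S_{6K}$ and $\|r\|_\infty\le CK^{-s}$.

When $\chi(\xi_k)>0$, write the corresponding response as $f(\xi_k)+\delta_k+v\varepsilon_k$, where $\delta_k$ is $\mathcal G_k$-measurable and $\mathbb E(\varepsilon_k\mid\mathcal G_k)=0$. We take $v=\Delta^{-1/2}$ for a first moment and $v=1$ for a second moment. Set $\varepsilon_k=0$ when $\chi(\xi_k)=0$.

In case (P), $\delta_k=0$, and $Z_k/\sqrt\Delta$ is conditionally sub-Gaussian by the exponential martingale inequality. In case (L), the response vanishes unless $\xi_k\in[-1/4,1/4]^d$. From such a point, the process has the law of the periodic diffusion until it leaves $A'$, and it leaves before time $\Delta$ with probability at most $Ce^{-c/\Delta}$. Hence $|\delta_k|\le Ce^{-c/\Delta}$, and the truncated $Z_k/\sqrt\Delta$ is again sub-Gaussian. In both cases,
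$$\mathbb E(e^{x\varepsilon_k}\mid\mathcal G_k)\le e^{Cx^2}\qquad\text{for }|x|\le c.\tag{12}$$

*The design.* Let $\eta=C_1\ln n\,(D/(n\tau))^{1/2}$, with $C_1$ large. For $c_0$ small, $\lambda_K\eta\le1/(2R)$. We claim that, outside an event of probability $C/n^2$, all $g,g'\in S_{6K}$ satisfy
$$|\langle g',g\rangle_n-\langle g'\varpi,g\rangle|\le\eta\|g'\|\|g\|,\qquad|\langle r,g\rangle_n-\langle r\varpi,g\rangle|\le\eta\|r\|_\infty\|g\|.\tag{13}$$

Split the indices into residue classes modulo $q=\lceil R\ln(Rn^3)/\tau\rceil$. Each class has $m\ge cn\tau/\ln n$ elements. By Berbee's coupling, used as in [1, 5], the variables of every class can be replaced by independent ones, at a total cost $n\beta(q)\le n^{-2}$ in probability.

The matrices $\chi(\xi_k)(\varphi_i(\xi_k)\varphi_j(\xi_k))_{ij}$ have norm at most $D$, and their second moment has norm at most $CD$. By the matrix Bernstein inequality (Tropp [26], Theorem 1.4), their average over a class deviates from its mean by more than $\eta$ with probability at most $2De^{-cm\eta^2/D}$. By Hoeffding's inequality, the same bound holds for the event that one of the $D$ averages of $\chi r\varphi_i$ deviates by more than $\eta\|r\|_\infty/\sqrt D$. A union bound and an average over the classes prove (13).

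*The noise.* Let $\Omega$ be the event (13), and set
$$\nu(g)=\frac1n\sum_k\chi(\xi_k)g(\xi_k)\varepsilon_k,\qquad\tilde\nu=\sum_i\nu(\varphi_i)\varphi_i.$$
On $\Omega$, we have $\langle g,g\rangle_n\le C\|g\|^2$. The exponential supermartingale given by (12) then shows that, for $g\in S_{6K}$ with $\|g\|_\infty\le1$ and $\|g\|\le z$,
$$\mathbb P(|\nu(g)|\ge z^2/2,\ \Omega)\le2e^{-cnz^2}.\tag{14}$$

Apply (14) to $g=D^{-1}\sum_i\varphi_i(x)\varphi_i$ and $z^2=1/D$. It gives $|\tilde\nu(x)|\le1/2$ on $\Omega$, except with probability $2e^{-cn/D}$. By Bernstein's inequality for trigonometric polynomials, $\|\tilde\nu\|_\infty$ is at most twice its maximum over a grid of $CD$ points. Since $D\le Cn/\ln^2n$, we have $\|\tilde\nu\|_\infty\le1$ on $\Omega$, except with probability $C/n^2$.

Now let $z^2=C_2(D+\ln n)/n$, with $C_2$ large. The set
$$\{g\in S_{6K}:\|g\|\le z,\ \|g\|_\infty\le1\}$$
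contains a $z/2$-net with at most $5^D$ elements. If $\|\tilde\nu\|>z$ and $\|\tilde\nu\|_\infty\le1$, then $z\tilde\nu/\|\tilde\nu\|$ belongs to this set, and some element $g$ of the net has $\nu(g)\ge z^2/2$. By (14), we conclude that $\|\tilde\nu\|\le z$ on $\Omega$, except with probability $C/n^2$.

*The normal equations.* Put $e=\hat f-f$ and $\mu=vz+C\max_k|\delta_k|$. On the event just constructed, (3) gives
$$|\langle e,g\rangle_n|\le\mu\|g\|\qquad\text{for all }g\in S_{6K}.$$
Taking $g=\hat f-\bar f$ and using (13), we find $\|\hat f-\bar f\|+\|e\|\le C(\mu+K^{-s})$. A second use of (13) gives
$$|\langle e\varpi,g\rangle|\le C(\mu+\eta K^{-s})\|g\|.$$
Choose $p\in S_K$ within $CK^{-2}$ of $1/\varpi$. For $g\in S_{5K}$, we have $gp\in S_{6K}$ and
$$\langle e,g\rangle=\langle e\varpi,gp\rangle+\langle e\varpi,g(1/\varpi-p)\rangle.$$
Therefore
$$\|\Pi_{5K}e\|\le C\{\mu+(\eta+K^{-2})K^{-s}\}.$$
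Now $\lambda_K(\eta+K^{-2})\le C$. In case (L), $\lambda_Ke^{-c/\Delta}\le CK^{-s}$, because $K\le\Delta^{-\ell}$ with $\ell$ finite. Since $\omega\ge\sqrt\Delta$, summing over the entries and taking a union bound over $K$ proves the lemma. $\square$

By the triangle inequality and (4), the first two terms in Proposition 1, with $\vartheta=\hat\theta_K$, have sum at most
$$\Gamma_K(\hat\theta_K)+\Gamma_K(\theta)\le2\Gamma_K(\theta).$$
Lemma 4 and Jackson's inequality bound $\Gamma_K(\theta)$, and Proposition 2 follows for $\kappa$ large. $\square$

### 6.3. Proof of Theorems 1 and 2

On the event of Proposition 2, the monotonicity of the penalty gives $\operatorname{crit}(K)\le CK^{-s}+2\operatorname{pen}(K)$ for every $K$. By (5),
$$\|(\hat\theta_{\hat K}-\hat\theta_K)\mathbb 1_A\|_\omega\le\operatorname{crit}(K)+\operatorname{crit}(\hat K)\le2\operatorname{crit}(K).$$
Outside that event, the loss is bounded. Since $\operatorname{pen}^2(K)\ge1/n$, we obtain
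$$\mathbb E\|(\hat\theta_{\hat K}-\theta)\mathbb 1_A\|_\omega^2\le C\min_{K\in\mathcal K_n}\{K^{-2s}+\operatorname{pen}^2(K)\}.$$

Let the real number $K_*$ solve
$$\lambda_{K_*}^2K_*^{2s+d}=n\Delta/\omega^2.\tag{15}$$
Then $K_*^{-s}$ is of order $r_b$ for $\omega=1$, and of order $r_a$ for $\omega=\sqrt\Delta$. Also $K_*\ge c\ln n$, so that $\operatorname{pen}(K)\le CK_*^{-s}$ for all $K\le K_*$. We choose the largest $K\in\mathcal K_n$ below $K_*$.

If $\omega=1$, then $\lambda_{K_*}^2K_*^d\le Cn\Delta/\ln^4n$, so the second constraint in $\mathcal K_n$ is inactive. Hence $K^{-s}\le C(r_b+\Delta^{\ell s})$, which proves Theorem 1.

If $\omega=\sqrt\Delta$ and $\Delta K_*^2\ge1$, then $\lambda_{K_*}^2K_*^d\le n\Delta K_*^{-2}$ and $K_*\ge cn^{1/(2s+d+4)}$. The second constraint is again inactive. If $\Delta K_*^2<1$, that constraint allows every $K\le K_*$ with $4K^d\le c_0n\tau/\ln^2n$. This proves Theorem 2. $\square$

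### 6.4. Proof of Theorem 3

*The aliasing term.* The construction is the one familiar from aliasing [20], and similar in spirit to the deterministic bound of [24]. Let $N=\lceil1/\Delta\rceil$ and $\gamma(x)=(2\pi N)^{-s}\cos(2\pi Nx)$. Consider the two equations
$$dX^1_t=\frac{dt}{N\Delta},\qquad dX_t^2=\pm\gamma(X^1_t)\,dt+\sqrt{1\pm\gamma(X^1_t)}\,dW_t,$$
with the other coordinates constant. Both belong to $\Theta_s$.

During one sampling interval, $X^1$ runs through exactly one period of $\gamma$. So for either sign and any starting point, the increment of $X^2$ has law $N(0,\Delta)$. The two transition kernels coincide, while both coefficients differ by at least $c\Delta^s$ in $\mathbb L^2(A)$. This gives the terms $\Delta^{2s}$.

*The terms $r_b$ and $r_a$.* We perturb Brownian motion.

**Lemma 5.** *Let $\theta=(0,I)+h$, where $h$ is smooth and periodic, and where $h_1$ and the rows of $h_2$ are divergence free. Let $\epsilon$ be the $C^{1/2}$ norm of $x\mapsto(\sqrt\Delta\,h_1,h_2)(\sqrt\Delta\,x)$. If $\epsilon$ is small enough, the Kullback divergence of a transition from the Brownian one, averaged over a uniform starting point, is at most*
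$$C\sum_{j\in\mathbb Z^d}\frac{\Delta|\hat h_1(j)|^2+|\hat h_2(j)|^2}{(1+\Delta|j|^2)^2}+C\epsilon^4.$$

**Proof.** Rescale space by $\sqrt\Delta$ and time by $\Delta$. The lag becomes one, and $h$ becomes the function whose norm is $\epsilon$.

We use Levi's parametrix series (Friedman [7], Chapter 1). The transition density is $\sum_{k\ge0}G*\Phi^{*k}$, where $G_t(x,y)$ is the $N(0,ta(y))$ density at $y-x$, $\Phi=(L-\partial_t)G$, and $*$ denotes composition in space and time. Let $g_t$ be the $N(0,\frac32tI)$ density. Differentiating $G$ shows that, for $\epsilon$ small,
$$|G_t|\le Cg_t,\qquad|\Phi_t|\le C\epsilon t^{-3/4}g_t.$$
Likewise, $G_t$ and $\Phi_t$ differ from their first-order expansions in $h$ by at most $C\epsilon^2g_t$ and $C\epsilon^2t^{-3/4}g_t$. Summing the series at time one gives
$$|p(x,x+z)-p_0(z)-p_1(x,z)|\le C\epsilon^2g_1(z),$$
where $p_0$ is the standard Gaussian density and $p_1$ is linear in $h$. As $\int g_1^2/p_0<\infty$, the $\chi^2$ divergence is at most $2\int p_1^2/p_0+C\epsilon^4$.

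To identify $p_1$, apply Itô's formula to $e^{i\xi\cdot(X_t-x)-(1-t)|\xi|^2/2}$ and keep the first-order term. For a Fourier mode $h=(e,E)e^{ik\cdot x}$, the Fourier transform of $p_1(x,\cdot)$ is
$$e^{ik\cdot x}\Big(ie\cdot\xi-\frac12\xi^\top E\xi\Big)\int_0^1e^{-|\xi+tk|^2/2-t(1-t)|k|^2/2}dt.$$
The divergence conditions read $e\cdot k=0$ and $Ek=0$. We may therefore replace $\xi$ by $\xi+tk$ in the polynomial factor. Inverting the transform gives
$$\frac{p_1(x,z)}{p_0(z)}=e^{ik\cdot x}\Big(e\cdot z+\frac12(z^\top Ez-\operatorname{tr}E)\Big)\int_0^1e^{itk\cdot z-t(1-t)|k|^2/2}dt.$$
The integral is at most $C/(1+|k|^2)$ in modulus. Parseval's identity in $x$, with $k=2\pi\sqrt\Delta\,j$, completes the proof. $\square$

Fix a nonzero $\varphi\in C_c^\infty((0,1)^d)$. For the drift, let $\Psi$ be the Laplacian of $(\partial_2\varphi,-\partial_1\varphi,0,\dots,0)$, and put $v=\sqrt\Delta$. For the diffusion matrix, let $\Psi$ be the Laplacian of
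$$\begin{pmatrix}\partial_{22}\varphi&-\partial_{12}\varphi\\-\partial_{12}\varphi&\partial_{11}\varphi\end{pmatrix},$$
completed by zeros, and put $v=1$. In both cases $\Psi$ is nonzero and divergence free.

Let $K_*$ solve $\lambda_{K_*}^2K_*^{2s+d}=nv^2$, as in (15), and let $K$ be the smallest multiple of $64$ above $K_*$. We perturb the relevant coefficient by the periodizations of
$$c_1K^{-s}\sum_{z\in\{0,\dots,K/8-1\}^d}w_z\Psi(Kx-z),\qquad w_z\in\{0,1\}.$$
For $c_1$ small, these models belong to $\Theta_s$, satisfy $a\ge I/2$, and leave the uniform law invariant. Uniform ellipticity gives Doeblin's condition at time one, hence Assumption 2. Lemma 1(i) and (ii) give $t\|\nabla P_tf\|^2\le C\|f\|^2$, hence Assumption 3.

Each perturbation has norm at most $Cc_1K^{-s}$, and is the Laplacian of a function of norm at most $Cc_1K^{-s-2}$. Also $\epsilon\le Cc_1vK^{-s}\lambda_K^{1/4}$. Suppose that
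$$K^{-2s}\lambda_K^3\le C.\tag{16}$$
Then Lemma 5 bounds the divergence of the whole sample from the Brownian model by
$$Cc_1^2\,nv^2K^{-2s}\lambda_K^{-2}\le Cc_1^2K^d.$$
By the chain rule, this holds for a stationary path as well as for independent transitions.

The Varshamov–Gilbert bound provides $e^{cK^d}$ such models at mutual distance at least $cc_1K^{-s}$ in $\mathbb L^2(A)$. For $c_1$ small, Theorem 2.5 of Tsybakov [27] gives the lower bound $cK^{-2s}$, which is of order $r_b^2$ or $r_a^2$.

Condition (16) always holds for $s\ge3$, which proves (ii). It also holds for $s=2$ when $\Delta K_*\le1$. When $\Delta K_*>1$, the aliasing term dominates. This proves (i). $\square$

### 6.5. Proof of Proposition 3

Write $\vartheta=\vartheta_j$, $h=\theta-\vartheta$ and $U=M_\theta-M_\vartheta$, and regularize as in Section 6.1. With all cutoffs equal to one, (6) and (9) give
$$\|\Pi_{2K}(h-(1-\Delta L_\theta)U)\|\le\big(\tfrac25+C\sqrt\Delta\big)\|h\|,\qquad\|U\|\le C\|h\|.$$
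Since $|U|_2\le C$, replacing $L_\theta$ by $L_\vartheta$ costs at most $C\Delta\|h\|$. By Lemma 1(iii), replacing $U$ by $\Pi_{5K}U$ costs the same. Thus, for $\Delta_0$ small,
$$\|\Pi_{2K}(h-(1-\Delta L_\vartheta)\Pi_{5K}U)\|\le\tfrac12\|h\|,$$
and this inequality passes to the limit $\varepsilon\to0$.

The projection onto $\Theta$ is 1-Lipschitz and fixes $\theta$. So $\|\vartheta_{j+1}-\theta\|$ is at most
$$\tfrac12\|h\|+\|(I-\Pi_{2K})\theta\|+\|(1-\Delta L_\vartheta)\Pi_{5K}(\hat M_K-M_\theta)\|.$$
Jackson's inequality and Lemma 1(iii) give the result. $\square$

## 7. Proof of Lemma 1

The estimates are in the tradition of Oleinik's theory of degenerate parabolic equations; see [25], Section 3.2. Commutator bounds of the type (iv) appear in Le Bris and Lions [17].

Since $\sigma$ is Lipschitz and $\partial_ka=(\partial_k\sigma)\sigma+\sigma\,\partial_k\sigma$, every symmetric matrix $Q$ satisfies Oleinik's inequality
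$$|\partial_ka:Q|\le C|\sigma Q|.\tag{17}$$

**(i)** Integration by parts gives
$$2\langle Lv,v\rangle=2\langle L^*v,v\rangle=-\|\sigma\nabla v\|^2+\langle L^*1,v^2\rangle,\tag{18}$$
and $L^*1=\frac12\operatorname{div}\operatorname{div}a-\operatorname{div}b$ is bounded. Gronwall's lemma proves the claim for $G=0$. Duhamel's formula and Minkowski's inequality give the general case.

**(ii)** For $v=P_tf$,
$$\partial_k\dot v=L\partial_kv+\tfrac12\partial_ka:\nabla^2v+\partial_kb\cdot\nabla v.$$
By (17) and (18),
$$\frac d{dt}\|\nabla v\|^2\le-\|\sigma\nabla^2v\|^2+C\|\sigma\nabla^2v\|\|\nabla v\|+C\|\nabla v\|^2\le-\frac12\|\sigma\nabla^2v\|^2+C\|\nabla v\|^2.$$
We conclude by Gronwall's lemma and the bound $|Lv|\le C(|\sigma\nabla^2v|+|\nabla v|)$. Only $|a|_2$ and $|b|_1$ were used, so the argument also applies to $L_0$.

**(iii)** The second bound is immediate. For the first, let $g\in S_{3K}$ and write
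$$L^*g=\tfrac12a:\nabla^2g+(\operatorname{div}a-b)\cdot\nabla g+(L^*1)g.$$
The three coefficients are within $CK^{-2}$, $CK^{-1}$ and $C$ of $S_K$, respectively. Hence $\|(I-\Pi_{4K})L^*g\|\le C\|g\|$, and we take adjoints.

**(iv)** The operator $V$ is convolution with $\psi_K=K^d\psi(K\cdot)$, where $\psi$ is a Schwartz function. We use Friedrichs' lemma: for any Schwartz function $\psi$ and any Lipschitz function $c$, the commutator of convolution by $\psi_K$ with $c\,\partial_i$ is bounded on $\mathbb L^2$, uniformly in $K$. In particular,
$$\mathcal N(\psi_K*g)\le C_\psi\,\mathcal N(g).\tag{19}$$

The operators $L$ and $L^*$ differ from $g\mapsto\frac12\partial_{ij}(a_{ij}g)$ by first-order operators with Lipschitz leading coefficients and bounded zero-order terms. It is therefore enough to treat this last operator. With summation over repeated indices,
$$V\partial_{ij}(a_{ij}g)(x)=\int\partial_{ij}\psi_K(z)\,a_{ij}(x-z)\,g(x-z)\,dz.$$
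Expand $a_{ij}(x-z)=a_{ij}(x)-z_k\partial_ka_{ij}(x)+O(|z|^2)$, and use
$$z_k\partial_{ij}\psi_K=\partial_{ij}(z_k\psi_K)-\delta_{ik}\partial_j\psi_K-\delta_{jk}\partial_i\psi_K.$$
We find
$$V\partial_{ij}(a_{ij}g)-\partial_{ij}(a_{ij}Vg)=-\partial_ka:\nabla^2\big((z_k\psi_K)*g\big)+r,\qquad\|r\|\le C\|g\|.$$
By (17), the first term has norm at most $C\sum_{k,l}\|\sigma\nabla(\partial_l(z_k\psi_K)*g)\|$. Each kernel $\partial_l(z_k\psi_K)$ is the rescaling of the Schwartz function $\partial_l(z_k\psi)$. Inequality (19) completes the proof of (iv).

**(v)** We use Oleinik's a priori estimate ([25], Theorem 3.2.4). It states that, for $s\ge2$ and $t\le1$, the semigroup $Q_t$ of $L+c$ satisfies $|Q_tf|_s\le C|f|_s$ on $\mathbb R^d$, where $C$ depends only on $d$, $s$, $|a|_s$, $|b|_s$ and $|c|_s$.

By Itô's formula, $\dot m_t=P_tb$ and
$$\dot q_t(x)=\mathbb E_x\big[a(X_t)+b(X_t)(X_t-x)^\top+(X_t-x)b(X_t)^\top\big].$$
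These functions are periodic, so it suffices to bound their derivatives on $[0,1]^d$. The estimate applies directly to $P_ta$ and $P_tb$.

It remains to treat $P_t(x_ib_j)$. With $w(x)=1+|x|^2$, we have
$$P_t(x_ib_j)=w\,Q_t(x_ib_j/w),$$
where $Q_t$ is generated by $L+(a\nabla\ln w)\cdot\nabla+Lw/w$. The coefficients of this operator and the function $x_ib_j/w$ have bounded derivatives up to order $s$. The same estimate applies, and the lemma is proved. $\square$
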